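# Ideal strength of random alloys beyond the effective medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Effective-medium calculations of the ideal strength keep every atom of a random alloy on an ideal lattice site. We bound the resulting error for a three-dimensional anharmonic lattice of $N$ atoms with random occupation and weak chemical contrast $\varepsilon$, under prescribed cell deformation. The relaxed alloy remains stable up to a strain within $O(\varepsilon^{4/3}\ln^2N)$ of the long-wave instability of the average crystal. For an asymmetric shear mode the exponent $4/3$ is exact, so the loss of strength exceeds every second-order correction. For the symmetric mode associated with $[001]$ tension of V, the bound improves to $O(\varepsilon^{3/2}\ln^3N)$. For cleavage, the correction is of order $\varepsilon^2$ and is given explicitly. Solutes whose average effects cancel can therefore still lower the ideal strength.

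## I. Introduction

A crystal without defects carries load until its lattice becomes unstable. The stress reached at that point is the ideal strength. Under $[001]$ tension, bcc Mo reaches a stress maximum and cleaves, whereas V first branches onto an orthorhombic path [1,2].

Li *et al.* [3] extended such calculations to random alloys with the coherent-potential approximation (CPA). They found that Cr strengthens V, that Ti weakens it, and that equal amounts of the two have almost no effect. Later work related the failure mode to band filling [4], treated high-entropy alloys [5], and estimated the strength from third-order elastic constants [6].

The CPA omits the static displacements caused by the random occupation. These displacements are understood in linear elasticity [7,8], and calculations show that they affect the stability of bcc alloys [9]. Near the ideal strength, however, the linear response becomes singular.

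Several related problems have been studied. Koiter [10] showed that imperfections lower a buckling load by a fractional power, and Amazigo [11] obtained approximate laws of this kind for randomly imperfect columns. Weak-contrast expansions describe the wrinkling of heterogeneous films [12], and rare regions control disordered spinodals [13]. Rigorous comparisons between atomistic and Cauchy–Born elasticity assume a stability margin [14]. To our knowledge, the error of the effective-medium strength has not been determined at a shear instability, where this margin vanishes.

In this work we bound that error from both sides for an atomistic model with discrete species. All results are analytical. Section II defines the model, Section III contains the results and proofs, and Section IV discusses their meaning for V- and Mo-based alloys.

## II. Theoretical method

### A. Total energy

We label a Bravais lattice by $\mathbb Z^3$ and take a periodic cube of $N$ sites. The species $s(x)$ are independent, with fixed concentrations $c_s>0$. The applied strain $t$ prescribes the deformation of the cell. Let $u(x)$ be the periodic displacement from the homogeneously deformed sites, and put
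$$Du(x)=\big(u(x+\rho)-u(x)\big)_\rho .$$
Here $\rho$ runs over a finite neighbor set containing the basis vectors. The energy is
$$E=\sum_xU_x(t,Du(x)),\qquad U_x=V+\varepsilon W_{s(x)}+\varepsilon^2Y_x. \tag{1}$$
The term $Y_x$ depends on the species within a fixed distance of $x$, by a translation-invariant rule. Both $W_{s(x)}$ and $Y_x$ have zero configurational mean. Thus $V(t,0)$ is the average energy with atoms held on ideal sites, which is the quantity approximated by the CPA.

All functions are smooth, with bounded derivatives for $|Du|\le1$, and $V$ is inversion symmetric. Primes on $U,V,W,Y$ denote derivatives in $Du$. Define
$$A=V''(0),\quad T=V'''(0),\quad w_s=W_s'(0),\quad B_s=W_s''(0),\quad C_4=\sup|U''''|.$$
The $w_s$ are the Kanzaki bond forces [7]. We write $w(x)=w_{s(x)}$ and $B(x)=B_{s(x)}$.

The average crystal has the Hessian $H=D^*AD$, with quadratic form $Q(u)=u\cdot Hu$. Its symbol $H(q)$ is real and even. Let $H_2(q)$ be its quadratic part, so that $H-H_2=O(|q|^4)$. We use the periodic norm $|q|^2=\sum_i4\sin^2(q_i/2)$.

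### B. Ideal strength calculations for a random crystal

An equilibrium is *stable* if its Hessian is nonnegative. It is *coherent* if, at every site,
$$|Du|\le1,\qquad C_4|Du|^2\le\varepsilon^{3/2}. \tag{2}$$
The second condition allows distortions of order $\varepsilon^{3/4}$, far above their typical size $\varepsilon$. It is void if the force constants stop at third order.

We follow a continuous branch of stable coherent equilibria from the relaxed unloaded alloy until it ends, at a strain $t_N$. The ideal strength $\sigma_N$ is the supremum along the branch of
$$\sigma=(N\Omega)^{-1}\partial_tE,$$
where $\Omega(t)$ is the atomic volume. The effective-medium stress is $\bar\sigma=\Omega^{-1}\partial_tV(t,0)$.

We assume that the average crystal first fails at $t_*$ through a nondegenerate long-wave mode. Put $r=t_*-t$ and $\lambda=\sqrt r$.

**Assumption 1.** There are finitely many distinct unit directions $\pm n_j$, with unit polarizations $a_j$, such that $H_2(n_j)a_j=0$ at $t_*$. For $0\le t\le t_*$,
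$$b\cdot H(q)b\ge c|q|^2\big(\mu^2|b|^2+|b_\perp|^2\big),\qquad \mu^2=r+|q|^2+\vartheta^2. \tag{3}$$
Here $\vartheta$ is the angle from $q$ to the nearest $\pm n_j$, and $b_\perp$ is the part of $b$ orthogonal to the corresponding $a_j$.

The soft bond strain is $e_j=((n_j\cdot\rho)a_j)_\rho$. We distinguish two cases.

- The instability is *symmetric* if $w_s\cdot e_j=0$ for all $s,j,t$.
- It is *asymmetric* if, for some $j$ at $t_*$, we have $T[e_j,e_j,e_j]\ne0$ and $w_s\cdot e_j\neq0$ for some $s$.

For an example, put $z=D_3u_1(x)$ and $z^-=D_3u_1(x-\hat x_3)$, and take two equiprobable species with $W_\pm=\pm z$ and
$$V=\tfrac12\sum_i|D_iu|^2+tD_1u_1+\tfrac12t^2-\tfrac12(t+D_1u_1)z^2-\tfrac16z^3+\tfrac12(z-z^-)^2 .$$
This describes tension along $\hat x_1$. The matrix $H$ is diagonal. With $k_i=2\sin(q_i/2)$, its soft entry is $k_1^2+k_2^2+(1-t)k_3^2+k_3^4$. Assumption 1 holds with $t_*=1$, the mode is asymmetric, and $C_4=0$.

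### C. Conventions

Put $L=\ln N$. We let $\varepsilon\to0$ with
$$\varepsilon^{-9/2}\le N\le\exp(\varepsilon^{-p_0}), \tag{4}$$
where $p_0>0$ is a sufficiently small constant. Near $t_*$ we only consider $r\ge\varepsilon^{3/2}$, so that $r\ge N^{-1/3}$. The sign $\lesssim$ omits constants that depend only on the bounds above. The average over sites is $\langle\cdot\rangle$.

We use the Hoeffding and Hanson–Wright inequalities [15] in the following form. For independent, bounded, centered site variables, a linear form with coefficients $k$ is $O(L^{1/2}\|k\|_2)$. A quadratic form differs from its mean by $O(L\|k\|_2)$. Each bound fails with probability below any prescribed power of $1/N$. The first also holds for variables with finite-range dependence, which split into finitely many independent families.

Only polynomially many such forms occur below. Their Lipschitz constants in $t$ are polynomial in $N$. A union bound on a fine grid of strains therefore makes all these bounds hold simultaneously, with probability $1-o(1)$. We call such configurations *regular*.

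## III. Results

### A. Response of the average crystal

Let $K=DH^{-1}D^*$, with symbol set to zero at $q=0$. By (3), $|K(q)|\lesssim g(q):=\mu^{-2}$.

Let $P_\alpha$ be a smooth Fourier cutoff, equal to $1$ for $|q|\le\alpha$ and to $0$ for $|q|\ge2\alpha$. For $\alpha=\lambda,2\lambda,4\lambda,\dots$, put $\Delta_\lambda=P_\lambda$ and $\Delta_\alpha=P_\alpha-P_{\alpha/2}$. The symbol $\|\cdot\|_1$ denotes the sum of absolute values of a convolution kernel.

**Lemma 1.**

(i) $\|K\Delta_\alpha\|_1\lesssim\alpha^{-2}$ for $\alpha>\lambda$, and $\|K\Delta_\lambda\|_1\lesssim L\lambda^{-2}$.

(ii) On the support of $\Delta_\alpha$, the sum $N^{-1}\sum_qg^p$ is $O(\alpha^{5-2p})$ for $p>1$ and $O(\alpha^3L)$ for $p=1$.

(iii) If $y\cdot e_j=0$ and $\pm n_j$ is the soft direction nearest to $q$, then $y\cdot K(q)y\lesssim1$ and $|K(q)y|\lesssim g^{1/2}$.

*Proof.* (i) The symbol is uniformly smooth away from $q=0$. Near zero, partition it smoothly into shells $|q|\asymp\beta$. Divide each shell into sectors with $\mu\asymp m$, for dyadic $m\ge\max(\lambda,\beta)$. Each piece lies in a box with edges of order $\beta,\beta m,\beta m$, the first along $n_j$.

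For fixed $b$, the function $(b\cdot H_2(q)b)^{1/2}$ is a seminorm in $q$, bounded by $C|q||b|$. By the triangle inequality and (3), its value on each edge is $O((b\cdot H(q)b)^{1/2})$. In coordinates that make the box a unit cube, every derivative of $b\cdot H_2b$ is therefore $O(b\cdot Hb)$. The same holds for $H-H_2$, because $\beta^4\le\beta^2m^2$.

It follows that $H^{-1/2}(\partial^\gamma H)H^{-1/2}$ is bounded for each multi-index $\gamma$. Hence all rescaled derivatives of $K$ are $O(m^{-2})$. Integration by parts bounds the kernel norm of the piece by $O(m^{-2})$, and periodization cannot increase it. The sum over $m$ is geometric, and there are $O(L)$ shells below $\lambda$.

(ii) For $m\ge\alpha$, the set $|q|\lesssim\alpha$, $\vartheta\lesssim m$ contains $O(N\alpha^3m^2)$ wave vectors, since $\alpha m\ge r\ge N^{-1/3}$. Sum $\alpha^3m^{2-2p}$ over dyadic $m\ge\alpha$.

(iii) Expanding the symbol of $D$ gives $|y\cdot D(q)b|\lesssim|q|(\mu|b|+|b_\perp|)$. With (3), this proves the first bound. The second follows because $K\ge0$. ∎

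For a bond field $v$ and a symmetric matrix field $M$, define
$$\|v\|=\max_\alpha(\alpha/\lambda)^{2/3}\|\Delta_\alpha v\|_\infty,\qquad [M]=\sum_\alpha(\lambda/\alpha)^{2/3}\|P_{4\alpha}M\|_\infty .$$
Then $\|v\|_\infty\lesssim\|v\|$ and $[M]\lesssim\|M\|_\infty$. Lemma 1 gives $\|Kv\|\lesssim L\lambda^{-2}\|v\|_\infty$.

**Lemma 2.** We have $\|K(Mv)\|\lesssim L\lambda^{-2}[M]\,\|v\|$. If $L\lambda^{-2}[M]$ is small enough, then $H+D^*MD\ge H/2$.

*Proof.* In $\Delta_\alpha(M\Delta_\beta v)$, the field $M$ may be replaced by $P_{4\max(\alpha,\beta)}M$. Summing over $\beta$ gives
$$\|\Delta_\alpha(Mv)\|_\infty\lesssim(\alpha/\lambda)^{2/3}[M]\,\|v\|.$$
Lemma 1(i) proves the first claim, since $(\alpha/\lambda)^{4/3}\alpha^{-2}\le\lambda^{-2}$.

Under the smallness condition, $1+\theta KM$ is invertible for $0\le\theta\le2$. Thus $H+\theta D^*MD$ never has a nonconstant null vector, and it remains positive up to $\theta=2$. ∎

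### B. Lower bound on the ideal strength

**Theorem 1.** Under Assumption 1, every regular configuration has a continuous branch of strictly stable equilibria, with $|Du|\lesssim\varepsilon L^{1/2}$, for
$$0\le t\le t_*-C_1\varepsilon^{4/3}L^2 .$$
For a symmetric instability, the branch extends to $t_*-C_1\varepsilon^{3/2}L^3$. Along it, $\sigma=\bar\sigma+O(\varepsilon^2L)$.

*Proof.* We subtract the linear response and solve for a smoother remainder, following the idea of Da Prato and Debussche [16]. Put
$$\varphi=-\varepsilon Kw,\qquad M_1=T\varphi+\varepsilon B,\qquad F_2=\tfrac12T[\varphi,\varphi]+\varepsilon B\varphi+\varepsilon^2Y'(0).$$
Lemma 1(ii) and the bound on linear forms give
$$\|P_\alpha\varphi\|_\infty\lesssim\varepsilon(L\alpha)^{1/2},\quad \|P_\alpha B\|_\infty\lesssim L^{1/2}\alpha^{3/2},\quad \|H^{-1/2}D^*P_\alpha w\|_\infty\lesssim L\alpha^{3/2}. \tag{5}$$
In particular, $\|\varphi\|_\infty\lesssim\varepsilon L^{1/2}$ and $[M_1]\lesssim\varepsilon(L\lambda)^{1/2}$.

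Let $k$ be a multiplier that vanishes at $q=0$, and so removes the mean of $F_2$. The bound on quadratic forms gives
$$\|kF_2\|_\infty^2\lesssim\varepsilon^4L^2N^{-2}\sum_{q,q'}|k(q+q')|^2g(q)^2g(q')^2 . \tag{6}$$
The terms containing $B$ and $Y$ are covered because $g\gtrsim1$.

For $k=K\Delta_\alpha$, apply Young's inequality with exponents $(2,\frac43,\frac43)$. The normalized sum in (6) is then $O(\alpha^{-3/2}\lambda^{-1/2})$. For $k=H^{-1/2}D^*$, the exponents $(\frac52,\frac54,\frac54)$ give $O(L^2)$. Therefore
$$\|KF_2\|\lesssim\varepsilon^2L/\lambda,\qquad \|H^{-1/2}D^*F_2\|_\infty\lesssim\varepsilon^2L^2 . \tag{7}$$

Write $Du=\varphi+v$. The equilibrium equation $D^*U'(Du)=0$ is equivalent to
$$v=-K\big[F_2+M_1v+\tfrac12T[v,v]+R(\varphi+v)\big]. \tag{8}$$
The Taylor remainder satisfies $|R(\xi)|\lesssim(\varepsilon+|\xi|)^3$ and $|R'(\xi)|\lesssim(\varepsilon+|\xi|)^2$.

Consider the ball $\|v\|\le c_0\lambda^2/L$. By Lemma 2, the right side of (8) has Lipschitz constant
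$$\lesssim\varepsilon L^{3/2}\lambda^{-3/2}+c_0+\varepsilon^2L^2\lambda^{-2}. \tag{9}$$
Its norm at $v=0$ is
$$\lesssim\varepsilon^2L\lambda^{-1}+\varepsilon^3L^{5/2}\lambda^{-2}. \tag{10}$$
Choose $c_0$ small and then $C_1$ large. For $\lambda^2\ge C_1\varepsilon^{4/3}L^2$, expression (9) is small, and (10) is a small fraction of the radius. The map is therefore a contraction. Its fixed point is continuous in $t$ and obeys the bound (10).

Expression (9) also bounds $L\lambda^{-2}[U''(Du)-A]$. By Lemma 2, the Hessian is at least $H/2$.

In the symmetric case, Lemma 1(iii) gives $\|P_\alpha\varphi\|_\infty\lesssim\varepsilon L\alpha^{3/2}$, and hence $[M_1]\lesssim\varepsilon L\lambda^{2/3}$. In (6), each factor $g^2$ is replaced by $g$. Young's inequality with exponents $(1,2,2)$ gives $\|KF_2\|\lesssim\varepsilon^2L\lambda^{-2/3}$. The first terms of (9) and (10) become $\varepsilon L^2\lambda^{-4/3}$ and $\varepsilon^2L\lambda^{-2/3}$. The contraction now holds for $\lambda^2\ge C_1\varepsilon^{3/2}L^3$.

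Finally, expand $\partial_tE$. Since $\langle Du\rangle=0$ and $\langle\partial_tW(0)\rangle=O((L/N)^{1/2})$,
$$\sigma=\bar\sigma+O\big(\varepsilon^2+\langle|Du|^2\rangle\big). \tag{11}$$
This proves the last claim. ∎

The same argument gives the cleavage correction. Its leading term comes from the classical relaxation energy of lattice statics [7].

**Corollary 1.** Suppose that $H(q)\ge c|q|^2$ on $[0,t_1]$, and that $\bar\sigma$ has a unique nondegenerate interior maximum there, at $t_m$. For regular configurations, the maximum stress on this interval is
$$\bar\sigma(t_m)-\frac{\varepsilon^2}{\Omega}\frac{dE_2}{dt}\Big|_{t_m}+O(\varepsilon^3L^C),\qquad E_2=\frac1{2N}\sum_{q}\sum_sc_s\,w_s\cdot K(q)w_s . \tag{12}$$

*Proof.* The preceding proof applies with $\lambda=g=1$, so $Du=\varphi+O(\varepsilon^2L^C)$. Let a dot denote $\partial_t$. Since $\dot K=-K\dot AK$, the second-order part of $N^{-1}\partial_tE$ is
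$$\tfrac12\langle\dot A[\varphi,\varphi]\rangle+\varepsilon\langle\dot w\cdot\varphi\rangle=-\tfrac12\varepsilon^2\partial_t\langle w\cdot Kw\rangle .$$
Its mean is $-\varepsilon^2\dot E_2$, and its fluctuation is $O(\varepsilon^2LN^{-1/2})$. By (4), the averages of $\varepsilon\dot W(0)$ and $\varepsilon^2\dot Y(0)$ also lie within the stated error. Maximizing over $t$ gives (12). ∎

### C. Upper bound on the ideal strength

Failure of the contraction does not imply failure of the lattice. The next result excludes every stable coherent equilibrium, whether or not it lies on the branch of Theorem 1.

**Theorem 2.** Suppose that Assumption 1 holds and the instability is asymmetric. For fixed $0<\kappa<1$, the probability that a stable coherent equilibrium exists at $t=t_*-\kappa\varepsilon^{4/3}$ is at most $C\kappa^{3/16}+o(1)$.

In this subsection, $\preceq$ omits a factor $C_\kappa L^C$. We repeatedly use the trapezoid formula
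$$U'(\tilde\xi)-U'(\xi)=\tfrac12\big(U''(\xi)+U''(\tilde\xi)\big)(\tilde\xi-\xi)+O(C_4|\tilde\xi-\xi|^3). \tag{13}$$
For a dyadic scale $\Lambda$, define $u_\Lambda$ by $Du_\Lambda=(1-P_\Lambda)\varphi$.

**Lemma 3.** Let $\kappa\varepsilon^{4/3}\le r\le C_1\varepsilon^{4/3}L^2$, and take $\Lambda=Z\lambda$ with $Z\asymp\lambda^{-1/12}$. For a regular configuration, every stable coherent equilibrium $u=u_\Lambda+v$ satisfies
$$\langle|Dv|^2\rangle\preceq\lambda^4Z,\qquad Q(v)/N\preceq\lambda^6Z^3,\qquad\langle|Du|^2\rangle\preceq\varepsilon^2. \tag{14}$$

*Proof.* Here $\varepsilon$ and $\lambda^{3/2}$ agree up to powers of $L$. First use the smaller cutoff $\Lambda_0\asymp\lambda L^{10}$. The bounds (5)–(7) also hold for the filtered response, which has no components below $\Lambda_0$. Consequently,
$$[M_1]\lesssim\varepsilon L^{1/2}\lambda^{2/3}\Lambda_0^{-1/6},\qquad L\lambda^{-2}[M_1]\lesssim\kappa^{-3/4}L^{-1/6}\to0 .$$
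The rest of $U''(Du_{\Lambda_0})-A$ is $O(\varepsilon^2L)$. By Lemma 2, the Hessian at $u_{\Lambda_0}$ is at least $H/2$.

Put $v_0=u-u_{\Lambda_0}$. As in the theory of stable elliptic solutions [17], we test both equilibrium and stability with $v_0$:
$$\sum_x\big(2U'(Du)\cdot Dv_0-U''(Du)[Dv_0,Dv_0]\big)\le0 .$$
Inserting (13) gives
$$\tfrac12Q(v_0)\le2Q(v_0)^{1/2}\|H^{-1/2}D^*U'(Du_{\Lambda_0})\|_2+O\Big(C_4\sum_x|Dv_0|^4\Big).$$
The last term can be absorbed on the left. Indeed, $C_4|Dv_0|^2\lesssim\varepsilon^{3/2}=o(\lambda^2)$, while $Q(v_0)\gtrsim\lambda^2\sum|Dv_0|^2$.

The residual force is
$$D^*U'(Du_{\Lambda_0})=D^*(\varepsilon P_{\Lambda_0}w+F_2+R).$$
After applying $H^{-1/2}$, the three terms have root-mean-square sizes $\preceq\varepsilon\Lambda_0^{3/2}$, $\varepsilon^2$ and $\varepsilon^3/\lambda$. Each is $\preceq\lambda^3$. Thus $Q(v_0)/N\preceq\lambda^6$ and $\langle|Dv_0|^2\rangle\preceq\lambda^4$.

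By (5), changing the cutoff to $\Lambda$ adds $\preceq\varepsilon^2\Lambda$ to the mean square and $\preceq\varepsilon^2\Lambda^3$ to $Q/N$. This proves (14). ∎

*Proof of Theorem 2.* We construct two random alloys that differ by a faint composition pattern, and show that they are unlikely both to be stable. Comparing nearby disorder realizations is a device of Refs. [18,19].

Let $(n,a,e)$ be the asymmetric mode. Choose species $1,2$ such that $y_1=w_2-w_1$ has $h=y_1\cdot e\ne0$. Put
$$\tau=\lambda^{5/2},\qquad \Gamma=\varepsilon\lambda^{-3/2}=\kappa^{-3/4},\qquad\text{so that}\quad\varepsilon\tau=\Gamma\lambda^4.$$

**Step 1: trial displacements.** Choose a nonzero smooth function $f_1$ of compact support in $\mathbb R^3$. Let $f_2$ be a disjoint translate along the first axis. Then
$$\theta=(\partial_1f_1)^2-(\partial_1f_2)^2=\partial_1f_0$$
for a smooth compactly supported $f_0$. Evaluate these profiles at $(\lambda\, n\cdot x,\lambda^2x_\perp)$. They occupy a block of $O(\lambda^{-5})$ sites, which we enlarge by the interaction range. Because the profiles vary slowly, their lattice and continuum Fourier coefficients agree up to errors smaller than any power of $\lambda$.

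Put $\psi_i=\lambda^{-1}af_i$. The seminorm argument of Lemma 1 gives $a\cdot H(q)a\lesssim(r+|q|^2)|q|^2+|q_\perp|^2$, where $q_\perp$ is transverse to $n$. Hence
$$D\psi_i=(\partial_1f_i)e+O(\lambda),\qquad Q(\psi_i)\lesssim\lambda^{-3}. \tag{15}$$

Pack $\asymp N\lambda^5$ disjoint lattice translates of the block into the cell. This is possible, and their number diverges, because $N^{1/3}\lambda^2\to\infty$. Translate the whole array by a uniformly random lattice vector.

**Step 2: a pair of alloys.** In one block, draw a configuration $\omega$ from its true law $\pi$. Where $\theta>0$, change species $1$ to $2$ with probability $\tau\theta/c_1$. Where $\theta<0$, change $2$ to $1$ with probability $\tau|\theta|/c_2$. Make these changes independently.

Call the result $\tilde\omega$ and the joint law $\nu$. The mean change of $w$ is $\tau\theta y_1$. The likelihood ratio $\ell$ of $\tilde\omega$ relative to $\pi$ satisfies
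$$\mathbb E_\pi\ell^2=\prod_x\big[1+\tau^2\theta^2(c_1^{-1}+c_2^{-1})\big]\lesssim1 .$$

We restore the true law by a Metropolis acceptance rule. Define
$$\nu_+=\tfrac14\min\big(1,1/\ell(\tilde\omega)\big)\,\nu .$$
Both marginals of $\nu_+$ are at most $\pi/4$. By Jensen's inequality, its mass is at least $[4(1+\mathbb E_\pi\ell^2)]^{-1}$.

Draw the pair with weight $\nu_+$ and label $\zeta=1$, or with the transposed weight and label $\zeta=-1$. Put the remaining weight on $\tilde\omega=\omega$, with label $\zeta=0$, so that both marginals equal $\pi$. Do this independently in all blocks, and leave the other sites unchanged.

Let $\Theta$ be the sum of the translated functions $\zeta\theta$, and write $\tilde w-w=\tau\Theta y_1+\eta$. The pair has four properties.

(a) For every set $\mathcal A$ of configurations, $\mathbb P(\omega,\tilde\omega\in\mathcal A)\ge\mathbb P(\mathcal A)^2$. Each block transition is reversible and has holding probability at least $1/2$. It is therefore a nonnegative operator, and so is the tensor product.

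(b) Given either configuration, a specified site changes with probability $O(\tau)$. This holds in both directions for the product measure $\nu$. The conditional weights of $\nu_+$ are no larger.

(c) For every convolution kernel $k$, we have $\mathbb E|k\eta(x)|^2\lesssim\tau\|k\|_2^2$. Within a block, this follows from $\nu_+\le\nu$ and independence under $\nu$. Different blocks are independent, and their contributions are centered because they change sign when the two configurations are exchanged.

(d) With probability $1-o(1)$, we have $\langle\Theta^2\rangle\ge c$, by the law of large numbers.

Let $\mathcal A$ consist of the regular configurations that have a stable coherent equilibrium, and fix one such equilibrium for each. Let $\mathcal G$ be the event that $\omega,\tilde\omega\in\mathcal A$ and $\langle\Theta^2\rangle\ge c$. Then
$$\mathbb P(\mathcal G)\ge\mathbb P(\mathcal A)^2-o(1). \tag{16}$$

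**Step 3: the stability inequality.** On $\mathcal G$, write $\tilde u-u=\delta_1+\delta_2$, where
$$D\delta_1=-\varepsilon K(1-P_\Lambda)(\tilde w-w),\qquad\delta_2=\tilde v-v .$$
Let $\bar A=\frac12(U''(Du)+\tilde U''(D\tilde u))$. Since both equilibria are stable, $\bar H=D^*\bar AD\ge0$. Subtracting the equilibrium equations and using (13) gives
$$\bar H\delta_2=-D^*(\varepsilon\tau\Theta y_1+\mathcal E), \tag{17}$$
$$\mathcal E=\mathcal E_0+(\bar A-A)D\delta_1+\varepsilon P_\Lambda\eta-\varepsilon\tau(1-P_\Lambda)\Theta y_1 .$$
If $I(x)$ indicates a change of species within interaction range of $x$, then
$$|\mathcal E_0|\lesssim\varepsilon I(\varepsilon+|Du|+|D\tilde u|)+C_4|D\tilde u-Du|^3 .$$
Since $\Theta$ is smooth on the scale $1/\lambda$, both $(1-P_\Lambda)\Theta$ and $(1-P_{\Lambda/2})\Theta$ are smaller than any power of $\lambda$. We omit them below.

Let $\psi$ be $\operatorname{sgn}(h)\Gamma^{1/2}\lambda^2$ times the sum of the translated functions $\zeta\psi_0$. Expand $\bar H[\delta_2+\psi]\ge0$, using (15) and (17). This gives
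$$c\,\Gamma^{3/2}\lambda^6\le\frac{\bar H[\psi]}N+\Gamma\lambda^4|\langle\Theta y_1\cdot D\delta_2\rangle|+\big\langle|\mathcal E|\,|D\delta_2+2D\psi|\big\rangle . \tag{18}$$
We now bound the expectation on $\mathcal G$ of each term on the right.

**Step 4: the first two terms.** Let $m_i(z)\ge0$ be the Hessian at $u$ evaluated on $\psi_i$ translated to $z$. Since $\langle Du\rangle=0$, Lemma 3 gives
$$\langle U''(Du)-A\rangle=\varepsilon\langle B\rangle+O(\varepsilon^2+\langle|Du|^2\rangle)=o(\lambda^2).$$
Together with (15), this yields $\langle m_i\rangle\lesssim\lambda^{-3}$. The same holds for $\tilde u$.

The random shift of the blocks is independent of $\omega$, and separately of $\tilde\omega$. Averaging over it bounds the first term of (18) by $O(\Gamma\lambda^6)$.

Put $T_e=T[\,\cdot\,,e,e]$. For $i=1,2$ and a block translated to $z$, Taylor expansion gives
$$\sum_x(\partial_1f_i)^2\,T_e\cdot Du=m_i(z)-Q(\psi_i)-\varepsilon\sum_x(\partial_1f_i)^2B[e,e]+O\Big(\sum_{\rm block}\big(\lambda\varepsilon+\lambda|Du|+|Du|^2\big)\Big).$$
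The sum containing $B$ contributes $O(\varepsilon L^{1/2}\lambda^{-5/2})$ by regularity. Using $m_i\ge0$ and (14), the absolute value of the right side has average $O(\lambda^{-3})$ over $z$.

Summing over blocks shows that $|\langle\Theta T_e\cdot Du\rangle|$ has expectation $O(\lambda^2)$. We may replace $u$ by $v$ here, because $P_{\Lambda/2}Du_\Lambda=0$.

Asymmetry allows the decomposition
$$y_1=\frac{h}{T[e,e,e]}\,T_e+y_0,\qquad y_0\cdot e=0 .$$
Lemma 1(iii) and $|K|\lesssim\lambda^{-2}$ give, for all $q$,
$$y_0\cdot K(q)y_0\lesssim1+\lambda^{-2}|q_\perp|^2/|q|^2 .$$
Moreover, $\Theta=\lambda^{-1}n\cdot\nabla X$, where $X$ is the sum of the translated functions $\zeta f_0$, and $|\nabla_\perp X|\lesssim\lambda^2$. Parseval's identity therefore gives $\langle\Theta y_0\cdot K\Theta y_0\rangle\lesssim1$. By the Cauchy–Schwarz inequality,
$$|\langle\Theta y_0\cdot Dv\rangle|\lesssim(Q(v)/N)^{1/2}\preceq\lambda^3Z^{3/2},$$
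which is $o(\lambda^2)$. The same estimates hold for $\tilde v$. The second term of (18) thus has expectation $O(\Gamma\lambda^6)$.

**Step 5: the remainder.** Put $J=\varepsilon I+|D\delta_1|$ and $S=|Dv|+|D\tilde v|+\lambda^2$. On $\mathcal G$ we have $\langle S^2\rangle\preceq\lambda^4Z$. Properties (b) and (c), together with Lemma 1, give
$$\mathbb EJ^2\lesssim\varepsilon^2\tau,\qquad \mathbb E(J\mid\omega),\ \mathbb E(J\mid\tilde\omega)\lesssim\varepsilon\tau\Lambda^{-2},\qquad\mathbb E|P_\Lambda\eta|^2\lesssim\tau\Lambda^3 .$$
By (2), the integrand in the last term of (18) is
$$\preceq\varepsilon JS+JS^2+\varepsilon^{3/2}(J+S)S+\varepsilon|P_\Lambda\eta|S .$$

For $JS^2$, use $S^2\lesssim|Dv|^2+|D\tilde v|^2+\lambda^4$. Each summand depends on at most one configuration, so the conditional bounds apply. For the other terms, use the Cauchy–Schwarz inequality. The four expected site averages are, respectively,
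$$\preceq\ \lambda^{25/4}Z^{1/2},\qquad\lambda^6Z^{-1},\qquad\lambda^{25/4}Z,\qquad\lambda^{25/4}Z^2 .$$
Each is $\preceq\lambda^{6+1/12}$, and hence $o(\lambda^6)$ by (4).

Taking the expectation of (18) now gives $\Gamma^{3/2}\,\mathbb P(\mathcal G)\lesssim\Gamma+o(1)$. By (16),
$$\mathbb P(\mathcal A)\lesssim\Gamma^{-1/4}+o(1)=\kappa^{3/16}+o(1).$$
Irregular configurations have probability $o(1)$, which completes the proof. ∎

Combining the two theorems gives the main result.

**Corollary 2.** Suppose in addition that $d\bar\sigma/dt>0$ on $[0,t_*]$. For fixed $0<\kappa<1$, with probability at least $1-C\kappa^{3/16}-o(1)$,
$$\boxed{\;c\,\kappa\,\varepsilon^{4/3}\ \le\ \bar\sigma(t_*)-\sigma_N\ \le\ C\,\varepsilon^{4/3}\ln^2N\;} \tag{19}$$
If $N$ grows as a power of $1/\varepsilon$, then $\ln(\bar\sigma(t_*)-\sigma_N)/\ln\varepsilon\to4/3$ in probability.

*Proof.* Theorems 1 and 2 give $\kappa\varepsilon^{4/3}\le t_*-t_N\le C_1\varepsilon^{4/3}L^2$. Strict stability makes the branch unique over the range of Theorem 1, and Lemma 3 covers the remaining interval. Equation (11) therefore gives $\sigma=\bar\sigma+O(\varepsilon^2L^C)$ along the whole branch. This error is $o(\varepsilon^{4/3})$, and (19) follows. Letting $\kappa\to0$ after $\varepsilon\to0$ proves the last claim. ∎

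## IV. Discussion

### A. Length scales and ideal strength

The exponent has a simple heuristic interpretation. By (3), a soft region extends over $r^{-1/2}$ lattice spacings along $n$ and $r^{-1}$ across it. It contains about $r^{-5/2}$ atoms, so its random internal stress is of order $\varepsilon r^{5/4}$.

A mode with stiffness $r$ and a cubic nonlinearity tolerates an internal stress of order $r^2$. Equating the two gives $r\sim\varepsilon^{4/3}$. This combines Koiter's square-root law [10] with an Imry–Ma estimate [20]. Theorems 1 and 2 establish the exponent with all atomic displacements relaxed.

### B. Alloying and ideal strength

The reliability of the effective medium depends on the failure mode.

| Failure mode | Effect of the random displacements |
|---|---|
| Stress maximum with stable phonons | Second-order shift, Eq. (12) |
| Symmetric shear | Loss of at most $O(\varepsilon^{3/2}\ln^3N)$ |
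| Asymmetric shear under rising stress | Loss of order $\varepsilon^{4/3}$ up to logarithms, Eq. (19) |

The first row describes Mo-type cleavage, provided that no phonon softens earlier.

The second row describes the orthorhombic bifurcation of V under $[001]$ tension. Its soft pairs are $(n,a)=([100],[010])$ and the reverse. Tetragonal site symmetry makes the elastic dipole of each species diagonal, so $w_s\cdot e_j=0$. Subject to Assumption 1, the relaxed alloy therefore reaches the effective-medium bifurcation stress to within the stated bound.

The third row applies when a prescribed deformation leads to a shear mode whose two couplings do not vanish. Constrained paths, such as the $[110]$ path of Ref. [3], are candidates. Shear instabilities are known to precede the stress maximum in such tensile tests of pure bcc metals [21].

For $\mathrm V_{1-x-y}\mathrm{Cr}_x\mathrm{Ti}_y$, suppose that the interactions depend smoothly on valence, as the rigid-band picture suggests. Assign the valence differences $0$, $+1$ and $-1$ to V, Cr and Ti. Their mean is $x-y$, and their variance is
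$$x+y-(x-y)^2 .$$
The correction (12) is proportional to this variance. For $x=y$, the mean vanishes and the effective medium differs from the host only at order $\varepsilon^2$. At an asymmetric shear instability, the loss (19) is then the leading alloying effect. The cancellation between Cr and Ti found in Ref. [3] cannot hold to that order.

## V. Conclusions

We have bounded the difference between the ideal strength of a relaxed random alloy and its effective-medium value. At an asymmetric long-wave shear instability, the difference has the exact exponent $4/3$ in the chemical contrast. No expansion in integer powers of the contrast can reproduce it. Symmetric shear obeys a stronger bound, and cleavage has the explicit correction (12).

The results concern finite-range interactions, zero temperature, weak contrast and prescribed cell deformation. A factor $\ln^2N$ separates the two sides of (19). For potentials with terms beyond third order, failure includes the appearance of a bond distortion of order $\varepsilon^{3/4}$. For third-order force constants, that qualification is unnecessary. Verifying Assumption 1 and evaluating the corrections for a particular alloy require phonon and Kanzaki-force data, which we have not computed.
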